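\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator*{\res}{res}
\newcommand{\p}{\partial}
\newcommand{\mt}{\mathbf{t}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Soliton residues and the Pfaff lattice hierarchy]{Soliton residues and the 2-component Pfaff lattice hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37K10, 15A15}
\keywords{Pfaffian $\tau$-function; bilinear identity; solitons; multiple skew-orthogonal polynomials}

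\begin{abstract}
In this paper, we give a short proof of the theorem of Li, Shen, Xiang and Yu that the Pfaffian $\tau$-functions of multiple skew-orthogonal polynomials solve the 2-component Pfaff lattice hierarchy. Each equation of the hierarchy involves finitely many moments, so it suffices to check it on solitons, for which residues cancel in pairs. The only tools are the definition of a Pfaffian, the Vandermonde determinant and the residue theorem. The proof applies to any number of components, yields the $\tau$-function expressions for the polynomials and their Cauchy transforms, and corrects a sign in the bilinear identity.
\end{abstract}

\maketitle

\section{Introduction}

Moment matrices link random matrix models with integrable hierarchies. Let
\begin{align*}
\xi(\mt,x)=\sum_{n\geq1}t_nx^n,\qquad [z^{-1}]=\left(\frac{z^{-1}}{1},\frac{z^{-2}}{2},\cdots\right).
\end{align*}
If a weight $\omega(x)$ is deformed to $\omega(x)e^{\xi(\mt,x)}$, the Hankel determinants of its moments become $\tau$-functions of the Toda lattice. This is usually explained through orthogonal polynomials. The shift $\mt-[z^{-1}]$ turns a $\tau$-function into an orthogonal polynomial, the opposite shift produces a Cauchy transform, and orthogonality becomes a bilinear identity; see \cite{amv09} for the case of several weights. Skew-symmetric moments lead instead to Pfaffians and to the coupled KP hierarchy \cite{ho91,kakei99}, also called the DKP hierarchy or Pfaff lattice \cite{ahm99,asm02}.

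Li, Shen, Xiang and Yu \cite{lsxy23} extended this picture to a skew-symmetric kernel with two weights. They defined multiple skew-orthogonal polynomials (MSOPs) and expressed them by Pfaffian $\tau$-functions. Their main result \cite[Props.~4.6 and 4.8]{lsxy23} is that these $\tau$-functions satisfy a bilinear identity, the 2-component Pfaff lattice hierarchy, which is a form of Takasaki's Pfaff--Toda hierarchy \cite{takasaki09}.

There are several known routes to identities of this kind. The proof in \cite{lsxy23} establishes the Pfaffian form and the skew orthogonality of MSOPs, proves a derivative rule for Pfaffians by induction, evaluates both time shifts by letting Schur polynomials in the derivatives act on Pfaffians, and finally recovers the skew inner product from Cauchy transforms. A second route starts from a skew-Borel factorization of the moment matrix or from the 2d-Toda hierarchy \cite{ahm99,asm02}. Ma\~nas \cite{manas26} has recently used factorization, Baker functions and Cauchy transforms for multi-component systems of mixed type. A third route uses free fermions \cite{kl98,takasaki09,sz24,sz25}. It needs an operator bilinear identity and bosonization, and then Wick's theorem to recognize the Pfaffians. Finally, the direct method \cite{ho91} reduces bilinear equations to quadratic Pfaffian identities.

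Our proof uses none of these tools, and no formula for the derivative of a Pfaffian. It rests on the observation that any finite skew-symmetric array of moments can be approximated by the moments of a soliton. For a soliton, the $\tau$-function is a finite sum of Vandermonde products, and a time shift just multiplies each term by a rational function of $z$. The bilinear identity then follows from one residue computation.

The ingredients have a history. One-component solitons of the form used here belong to the theory of Hirota and Ohta \cite{ho91}. The closest precedent is Kakei's remark \cite{kakei99} that the moments of the orthogonal ensemble are a continuum limit of them, although the bilinear equations are still taken there from Pfaffian identities. The expansion \eqref{sum} below is a discrete form of de Bruijn's formula \cite{db55}. Pairwise cancellation of residues is the classical way to verify the KP bilinear identity on solitons \cite[Chap.~3]{mjd00}. Our contribution is to combine these ideas into a complete proof for arbitrary moments.

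In Section \ref{sec2} we fix notation and state the hierarchy, allowing any number of components since this takes no extra work. Section \ref{sec3} contains the whole proof of the main result, Theorem \ref{main}. In Section \ref{sec4} we deduce the $\tau$-function expressions for MSOPs and make the equivalence with the Pfaff--Toda hierarchy explicit.

\section{Pfaffian $\tau$-functions and the Pfaff lattice hierarchy}\label{sec2}

In this part, we recall the objects of \cite{lsxy23} with $N$ components. The times are $\mt=(\mt^{(1)},\cdots,\mt^{(N)})$, where $\mt^{(a)}=(t^{(a)}_1,t^{(a)}_2,\cdots)$. We write $\xi_a(\mt,x)=\xi(\mt^{(a)},x)$, and $\mt\pm[z^{-1}]_a$ means that only $\mt^{(a)}$ is shifted. For $v\in\mathbb{Z}^N$ we put
\begin{align*}
|v|=v_1+\cdots+v_N,\qquad \ep_a(v)=(-1)^{v_{a+1}+\cdots+v_N},
\end{align*}
and $e_a$ denotes the $a$-th unit vector.

\subsection{A brief review of Wronskian type Pfaffians}
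Let $M(\mt)=(m^{(a,b)}_{i,j})$ be a skew-symmetric matrix whose rows and columns have labels $i^{(a)}$ and $j^{(b)}$, with $i,j\in\mathbb{N}=\{0,1,\cdots\}$ and $1\le a,b\le N$. Our only assumption is that
\begin{align}\label{flow}
\p_{t^{(c)}_n}m^{(a,b)}_{i,j}=\delta_{a,c}\,m^{(a,b)}_{i+n,j}+\delta_{b,c}\,m^{(a,b)}_{i,j+n}.
\end{align}
The main example comes from weights $\omega_a(x;\mt)=\omega_a(x)e^{\xi_a(\mt,x)}$ and a kernel $\mathbb{S}(x,y)=-\mathbb{S}(y,x)$, through
\begin{align}\label{mom}
m^{(a,b)}_{i,j}=\langle x^i\omega_a(x;\mt),y^j\omega_b(y;\mt)\rangle,\qquad
\langle f,g\rangle=\int_{\gamma\times\gamma}f(x)\mathbb{S}(x,y)g(y)\,dxdy.
\end{align}

The Pfaffian of a skew-symmetric matrix $A$ of order $2n$ is defined, in terms of the standard basis $\theta_1,\cdots,\theta_{2n}$, by
\begin{align}\label{pf}
\frac{\Omega^n}{n!}=\Pf(A)\,\theta_1\wedge\cdots\wedge\theta_{2n},\qquad \Omega=\sum_{i<j}A_{i,j}\,\theta_i\wedge\theta_j.
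\end{align}
For $v\in\mathbb{N}^N$, let $M_v$ be the principal submatrix of $M$ with labels
\begin{align*}
L_v=\bigl(0^{(1)},\cdots,(v_1-1)^{(1)},\cdots,0^{(N)},\cdots,(v_N-1)^{(N)}\bigr).
\end{align*}
The $\tau$-functions are $\tau_v=\Pf(M_v)$ for even $|v|$. Thus $\tau_0=1$, and we set $\tau_v=0$ if $v$ has a negative entry. No $\tau$-function is assumed to be non-zero.

\subsection{The bilinear identity}
For $u,v\in\mathbb{Z}^N$ with $|u|$ and $|v|$ odd, let
\begin{align*}
J_a&=\oint\frac{dz}{2\pi i}\,z^{v_a-u_a-2}e^{\xi_a(\mt-\mt',z)}\,\tau_{v-e_a}(\mt-[z^{-1}]_a)\,\tau_{u+e_a}(\mt'+[z^{-1}]_a)\\
&\quad+\oint\frac{dz}{2\pi i}\,z^{u_a-v_a-2}e^{\xi_a(\mt'-\mt,z)}\,\tau_{v+e_a}(\mt+[z^{-1}]_a)\,\tau_{u-e_a}(\mt'-[z^{-1}]_a),
\end{align*}
where the integral extracts the coefficient of $z^{-1}$ in the expansion at infinity.

\begin{definition}
The $N$-component Pfaff lattice hierarchy is the identity
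\begin{align}\label{bi}
\sum_{a=1}^N\ep_a(u)\ep_a(v)J_a=0
\end{align}
for all such $u,v$ and all $\mt,\mt'$.
\end{definition}

As in \cite{lsxy23,takasaki09}, this is a generating function of Hirota equations. One replaces $(\mt,\mt')$ by $(\mt-\alpha,\mt+\alpha)$ and expands in $\alpha$ and $z^{-1}$. The coefficient of each monomial in $\alpha$ is then a \emph{finite} linear combination of products of derivatives of $\tau$-functions at $\mt$. Numerical values of $\mt-\mt'$ are treated in Remark \ref{numerical}.

For $N=2$ we have $\ep_1(u)\ep_1(v)=(-1)^{u_1+v_1}$ and $\ep_2=1$, so \eqref{bi} reads
\begin{align}\label{bi2}
(-1)^{u_1+v_1+1}J_1=J_2.
\end{align}

\begin{remark}\label{sign}
With $(\mt^{(1)},\mt^{(2)})$ written as $(\mt,\mathbf{s})$, equation \eqref{bi2} is the identity of \cite[Prop.~4.6]{lsxy23}, except that the arXiv version prints the sign as $(-1)^{u_1+v_1}$. That sign has to be changed. Indeed, $u=v-e_1+e_2$ and $\mt'=\mt$ give $J_1=J_2=\tau_{v-e_1}\tau_{v+e_2}$, and the printed sign would force this product to vanish. For $v=(1,0)$ the product is the arbitrary moment $m^{(1,2)}_{0,0}$. The sign in \eqref{bi2} is also the one that reproduces the lattice equations of \cite{lsxy23}; see Section \ref{sec4.2}.
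\end{remark}

\section{Bilinear identity from soliton residues}\label{sec3}

In this part, we first reduce \eqref{bi} to solitons and then evaluate it for them.

\subsection{Reduction: from moments to solitons}
A \emph{point} is a pair $p=(x,a)$ with coordinate $x\in\mathbb{C}$ and colour $a\in\{1,\cdots,N\}$. Let $\phi(p)$ be the column vector whose entry with label $i^{(b)}$ is $\delta_{a,b}\,x^ie^{\xi_a(\mt,x)}$. A \emph{soliton} is a matrix
\begin{align}\label{sol}
M(\mt)=\sum_{k=1}^Kc_k\left(\phi(p_k)\phi(q_k)^\top-\phi(q_k)\phi(p_k)^\top\right),
\end{align}
where $c_k\in\mathbb{C}$ and the points $p_1,q_1,\cdots,p_K,q_K$ are distinct. It satisfies \eqref{flow}. When dealing with solitons we let only finitely many times be non-zero.

\begin{proposition}\label{red}
Let $F$ be a polynomial with constant coefficients in the entries of $M$ and their derivatives. If $F$ vanishes at $\mt=0$ for every soliton, then it vanishes at every $\mt$ for every skew-symmetric solution of \eqref{flow}.
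\end{proposition}

\begin{proof}
We use \eqref{flow} to remove the derivatives. Then $F$ becomes a polynomial in the entries with $i,j<n$, for some $n$, and it suffices to show that it vanishes on all skew-symmetric matrices of order $Nn$.

Set $\mt=0$ and truncate $\phi$ to the labels with $i<n$. By the Vandermonde determinant, the vectors $\phi(x,a)$ with $x=1,\cdots,n$ and $a=1,\cdots,N$ are a basis of $\mathbb{C}^{Nn}$. So every skew-symmetric matrix of order $Nn$ has the form \eqref{sol}, possibly with repeated points. An arbitrarily small change of coordinates makes the points distinct, and $F$ is continuous.
\end{proof}

\subsection{Soliton $\tau$-functions and wave functions}
A list $P=((x_1,a_1),\cdots,(x_l,a_l))$ of points has \emph{type} $v$ if it contains exactly $v_a$ points of each colour $a$. In that case let $\Delta_v(P)=\Delta_v(P;\mt)$ be the determinant with columns $\phi(x_j,a_j)$, restricted to the rows $L_v$. Otherwise put $\Delta_v(P)=0$. This agrees with the determinant whenever the matrix is square, because some colour then has more columns than rows.

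The function $\Delta_v$ is alternating in the points. If $P$ has type $v$ and is sorted by colour, the matrix is block diagonal with Vandermonde blocks, and
\begin{align*}
\Delta_v(P)=\prod_je^{\xi_{a_j}(\mt,x_j)}\prod_{i<j,\ a_i=a_j}(x_j-x_i).
\end{align*}
Writing $\pi_a(z;P)=\prod_{j:\,a_j=a}(z-x_j)$, we therefore have, for all $P$ and $v$,
\begin{align}
\Delta_v(P,(z,a))&=\ep_a(v)\,e^{\xi_a(\mt,z)}\,\pi_a(z;P)\,\Delta_{v-e_a}(P),\label{add}\\
z^{\pm v_a}\Delta_v(P;\mt\mp[z^{-1}]_a)&=\pi_a(z;P)^{\pm1}\Delta_v(P;\mt).\label{shift}
\end{align}
The sign in \eqref{add} comes from moving the new point past those of higher colour, and \eqref{shift} follows from $e^{-\xi([z^{-1}],x)}=1-x/z$.

For a soliton, the 2-form of $M_v$ is $\Omega=\sum_kc_k\,\phi(p_k)\wedge\phi(q_k)$, with $\phi$ restricted to $L_v$. Its summands commute and have square zero, so \eqref{pf} gives
\begin{align}\label{sum}
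\tau_v=\sum_{I\subseteq\{1,\cdots,K\}}c_I\,\Delta_v(P_I).
\end{align}
Here $c_I=\prod_{k\in I}c_k$, and $P_I$ is the list made of the consecutive pairs $p_k,q_k$ with $k\in I$. The order of the pairs does not matter.

For odd $|v|$, we define two \emph{wave functions} of the point $(z,a)$ by
\begin{align*}
\psi_v(z,a;\mt)&=\ep_a(v)\,z^{v_a-1}e^{\xi_a(\mt,z)}\,\tau_{v-e_a}(\mt-[z^{-1}]_a),\\
\psi^*_v(z,a;\mt)&=\ep_a(v)\,z^{-v_a-1}e^{-\xi_a(\mt,z)}\,\tau_{v+e_a}(\mt+[z^{-1}]_a).
\end{align*}

\begin{proposition}\label{resid}
For a soliton, $\psi_v$ is entire in $z$. The function $\psi_v^*$ is holomorphic except for at most simple poles at the points $p_k,q_k$, where
\begin{align}\label{res}
\res_{q_k}\psi_v^*=c_k\,\psi_v(p_k),\qquad \res_{p_k}\psi_v^*=-c_k\,\psi_v(q_k).
\end{align}
\end{proposition}

\begin{proof}
From \eqref{add}--\eqref{sum} we get
\begin{align}\label{wave}
\psi_v(z,a)=\sum_Ic_I\,\Delta_v(P_I,(z,a)),\qquad
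\psi^*_v(z,a)=\sum_I\frac{c_I\,\Delta_{v+e_a}(P_I)}{\ep_a(v)\,e^{\xi_a(\mt,z)}\,\pi_a(z;P_I)},
\end{align}
so only \eqref{res} remains to be shown. Let $q_k=(y,a)$. The terms with a pole at $q_k$ have $I=H\cup\{k\}$ with $k\notin H$. For these, $\pi_a(z;P_I)=(z-y)\,\pi_a(z;P_H,p_k)$. Since $\ep_a(v+e_a)=\ep_a(v)$, equation \eqref{add} gives
\begin{align*}
\Delta_{v+e_a}(P_H,p_k,q_k)=\ep_a(v)\,e^{\xi_a(\mt,y)}\,\pi_a(y;P_H,p_k)\,\Delta_v(P_H,p_k).
\end{align*}
Hence the residue is $c_k\sum_{H\not\ni k}c_H\Delta_v(P_H,p_k)$. This equals $c_k\psi_v(p_k)$, because a set $H\ni k$ gives a determinant with two equal columns. The second formula follows on replacing $(p_k,q_k,c_k)$ by $(q_k,p_k,-c_k)$, which leaves \eqref{sol} unchanged.
\end{proof}

\subsection{Cancellation of residues}
We can now prove the main result. The case $N=2$ is \cite[Props.~4.6 and 4.8]{lsxy23}, with the sign of Remark \ref{sign}.

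\begin{theorem}\label{main}
For every skew-symmetric solution $M(\mt)$ of \eqref{flow}, and in particular for the moments \eqref{mom}, the functions $\tau_v=\Pf(M_v)$ satisfy the bilinear identity \eqref{bi}.
\end{theorem}

\begin{proof}
Each Hirota equation in \eqref{bi} is a polynomial in the entries of $M$ and their derivatives. By Proposition \ref{red}, we may assume that $M$ is a soliton. The expansions in $z^{-1}$ then converge for large $|z|$, and the integrals are ordinary integrals over a large circle. The left hand side of \eqref{bi} is $B(v,\mt;u,\mt')+B(u,\mt';v,\mt)$, where
\begin{align*}
B(v,\mt;u,\mt')&=\sum_{a=1}^N\oint\frac{dz}{2\pi i}\,\psi_v(z,a;\mt)\,\psi_u^*(z,a;\mt')\\
&=\sum_{k=1}^Kc_k\Bigl(\psi_v(q_k;\mt)\,\psi_u(p_k;\mt')-\psi_v(p_k;\mt)\,\psi_u(q_k;\mt')\Bigr)
\end{align*}
by the residue theorem and Proposition \ref{resid}. The last sum changes sign when $(v,\mt)$ and $(u,\mt')$ are exchanged.
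\end{proof}

\section{Multiple skew-orthogonal polynomials and the Pfaff--Toda hierarchy}\label{sec4}

In this part, we recover the statements which accompany the bilinear identity in \cite{lsxy23}. None of them was used above.

\subsection{$\tau$-function expressions for MSOPs}
Let $M$ be given by \eqref{mom}, and let $v\in\mathbb{N}^N$ with $|v|$ odd. Denote by $\chi_a(z)$ the vector $\phi(z,a)$ at $\mt=0$, restricted to $L_v$, and put
\begin{align*}
R_{v,a}(z)=\Pf\begin{pmatrix}M_v&\chi_a(z)\\-\chi_a(z)^\top&0\end{pmatrix},\qquad
R_v(x)=\sum_{a=1}^NR_{v,a}(x)\,\omega_a(x;\mt).
\end{align*}
Then $\deg R_{v,a}\le v_a-1$. In Hirota's notation $R_v(x)=\Pf(L_v,x)$, which is the linear form of MSOPs in \cite{lsxy23} before normalization.

\begin{proposition}\label{msop}
As series in $z^{-1}$, we have
\begin{align}
R_{v,a}(z)&=\ep_a(v)\,z^{v_a-1}\,\tau_{v-e_a}(\mt-[z^{-1}]_a),\label{poly}\\
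\sum_{j\ge0}z^{-j-1}\langle R_v(x),y^j\omega_a(y;\mt)\rangle&=\ep_a(v)\,z^{-v_a-1}\,\tau_{v+e_a}(\mt+[z^{-1}]_a).\label{cauchy}
\end{align}
\end{proposition}

\begin{proof}
If $R_{v,b}(z)=\sum_i\rho_i^{(b)}z^i$, then the inner product in \eqref{cauchy} is $\sum_{b,i}\rho_i^{(b)}m^{(b,a)}_{i,j}$. So each coefficient of either identity is a polynomial relation to which Proposition \ref{red} applies. We may thus take a soliton at $\mt=0$, for which the right hand sides are $\psi_v(z,a)$ and $\psi^*_v(z,a)$.

Let $|v|=2n+1$. The bordered matrix has 2-form $\Omega+\chi_a(z)\wedge\theta_{2n+2}$. By \eqref{pf}, its Pfaffian is the coefficient of $\theta_1\wedge\cdots\wedge\theta_{2n+1}$ in $\Omega^n\wedge\chi_a(z)/n!$. This is the first sum in \eqref{wave}, which proves \eqref{poly}. It follows from \eqref{sol} that
\begin{align*}
\sum_{b,i}\rho_i^{(b)}m^{(b,a)}_{i,j}=\sum_kc_k\left(\psi_v(p_k)\,\phi(q_k)_{j^{(a)}}-\psi_v(q_k)\,\phi(p_k)_{j^{(a)}}\right).
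\end{align*}
Since $\sum_jz^{-j-1}\phi(y,b)_{j^{(a)}}=\delta_{a,b}/(z-y)$, equation \eqref{res} shows that the left hand side of \eqref{cauchy} is the sum of the principal parts of $\psi_v^*(z,a)$. At $\mt=0$ this function is rational and vanishes at infinity, so it equals that sum.
\end{proof}

For $N=2$, formula \eqref{poly} is \cite[Prop.~4.1]{lsxy23}. Formula \eqref{cauchy} corresponds to \cite[Prop.~4.5]{lsxy23}, where the relative sign of the two Cauchy transforms is printed as $(-1)^{v_1}$ instead of $\ep_1(v)=(-1)^{v_1-1}$. This accounts for Remark \ref{sign}.

\begin{coro}
Let $\tilde R^{(b)}_v=\p_{t_1^{(b)}}R_v$. Then
\begin{align*}
\langle R_v(x),y^j\omega_a(y;\mt)\rangle=0\quad(0\le j<v_a),\qquad
\langle R_v,\tilde R_v^{(b)}\rangle=\tau_{v-e_b}\tau_{v+e_b}.
\end{align*}
\end{coro}

\begin{proof}
The series \eqref{cauchy} starts with $\ep_a(v)\tau_{v+e_a}z^{-v_a-1}$, which gives the first relation and the value of the inner product for $j=v_a$. By \eqref{poly}, $\tilde R_v^{(b)}(y)$ equals $\ep_b(v)\tau_{v-e_b}\,y^{v_b}\omega_b(y;\mt)$ plus a combination of the $y^j\omega_a(y;\mt)$ with $j<v_a$. The second relation follows.
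\end{proof}

When $\tau_{v-e_b}\tau_{v+e_b}\ne0$, dividing $R_v$ and $\tilde R^{(b)}_v$ by its square root gives the normalized linear forms of \cite{lsxy23}.

\begin{remark}\label{numerical}
For the moments \eqref{mom}, one may also read \eqref{bi} at numerical values of $\mt$ and $\mt'$, where each residue is an infinite series. Write $e^{\xi_a(\mt-\mt',z)}R_{v,a}(z;\mt)=\sum_jf_{a,j}z^j$. Proposition \ref{msop} gives
\begin{align*}
B(v,\mt;u,\mt')=\sum_{a,j}f_{a,j}\langle R_u(x;\mt'),y^j\omega_a(y;\mt')\rangle.
\end{align*}
Suppose that these power series, and those with $(v,\mt)$ and $(u,\mt')$ exchanged, may be integrated term by term, as is assumed in the proof of \cite[Prop.~4.4]{lsxy23}. Then, as in that paper, the sum is $\langle R_u(x;\mt'),R_v(y;\mt)\rangle$. This is skew under the exchange, so \eqref{bi} holds numerically as well.
\end{remark}

\subsection{From the 2-component Pfaff lattice to the Pfaff--Toda hierarchy}\label{sec4.2}
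Let $N=2$. Takasaki's $\tau$-function $\tau(s,r)$ depends on two integers and two sets of times. If we label it by $(s+r,r-s)$, then the symmetric form of his bilinear equation \cite[end of Sec.~2.1]{takasaki09} is $J_1=J_2$. Here $u=(s+r+1,r-s)$, $v=(s'+r'+1,r'-s')$, and the names of the primed and unprimed times are exchanged.

\begin{proposition}
Let $\sigma(n)=(-1)^{n(n-1)/2}$. A family $\{\tau_v\}$ satisfies \eqref{bi2} if and only if $\tau(s,r)=\sigma(s+r)\,\tau_{(s+r,r-s)}$ satisfies the Pfaff--Toda hierarchy.
\end{proposition}

\begin{proof}
We have $\sigma(n+1)=(-1)^n\sigma(n)$. Replacing each $\tau_{(n_1,n_2)}$ by $\sigma(n_1)\tau_{(n_1,n_2)}$ therefore multiplies $J_1$ by $(-1)^{u_1+v_1+1}\sigma(u_1)\sigma(v_1)$ and $J_2$ by $\sigma(u_1)\sigma(v_1)$.
\end{proof}

As an example, write $t_1=t_1^{(1)}$ and $s_1=t_1^{(2)}$, and let $D$ be Hirota's bilinear operator. In \eqref{bi2}, take the coefficient of $\alpha_1^{(1)}\alpha_1^{(2)}$ for $u=v$, and that of $\alpha_1^{(2)}$ for $u=v-2e_1$. We obtain
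\begin{align*}
D_{t_1}\tau_{(v_1,v_2-1)}\cdot\tau_{(v_1,v_2+1)}&=D_{s_1}\tau_{(v_1+1,v_2)}\cdot\tau_{(v_1-1,v_2)},\\
D_{s_1}D_{t_1}\tau_{(v_1-1,v_2)}\cdot\tau_{(v_1-1,v_2)}&=2\left(\tau_{(v_1,v_2-1)}\tau_{(v_1-2,v_2+1)}-\tau_{(v_1,v_2+1)}\tau_{(v_1-2,v_2-1)}\right).
\end{align*}
These are the two lattice equations found from recurrence relations in \cite[Sec.~3.2]{lsxy23}.

\section{Concluding remarks}
We have derived the multi-component Pfaff lattice hierarchy from the residue relation \eqref{res}. The same relation gives the Cauchy transforms and the skew orthogonality of MSOPs, so these appear as consequences of the soliton computation and are no longer steps towards the hierarchy. Proposition \ref{red} uses only the linear flows \eqref{flow} and the fact that solitons are dense among finite moment matrices. It should therefore be useful for other moment problems too. When the moments obey further relations, as for Cauchy or Bures kernels, the density would first have to be checked within the constrained class.

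\end{document}
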